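# The Minimum Codelength for Asynchronous Massive Access with Unknown Channel Gains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Up to $K$ out of $N$ devices each send one of $S$ messages over a Gaussian channel. The gains are unknown and only bounded away from zero, and the delays are unknown integers of at most $M$ symbols. Chen, Liu, Guo and Wornell showed that sparse orthogonal frequency-division multiple access (OFDMA) recovers all identities and messages with codelength $O((K+M)\log(NS)+K\log(M+1))$ when the gains are also bounded above. This paper determines the minimum codelength to first order. For every fixed error probability in $(0,1)$, and uniformly in $N$, $S$ and $M$ as $K\to\infty$, it equals
$$(1+o(1))\left(M+\frac{K}{1-e^{-1/\rho}}\right),\qquad \rho=\frac{\log(NS/K)}{\log K}.$$
This length is attained with nearly linear decoding complexity. A second code has length $M+O(K\log(NS)/\log K)$, and its decoding costs no more, in order, than one fast Fourier transform (FFT).

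## I. Introduction

An access point in the Internet of Things serves a large population of devices, few of which have anything to send at a given time. In *massive access*, the active devices transmit without a schedule, and the access point must recover their identities and messages. *Neighbor discovery* is the special case in which there are no messages.

The receiver does not know which devices are active, nor their channel gains, nor their delays. Each of these uncertainties lengthens the frame. The population is also too large for a decoder to test the devices one at a time.

Chen, Liu, Guo and Wornell [1] addressed these difficulties with sparse OFDMA. Their codelength is
$$O\big((K+M)\log(NS)+K\log(M+1)\big), \tag{1}$$
and their decoder uses $O(K\log K\log(NS)+KM^2+K^2M\log(KM+1))$ operations. For $M>0$ they assume an upper bound on the gains. The question studied here is how short the frame can be, and whether the shortest frame can still be decoded quickly.

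### A. Related Work

To our knowledge, (1) is the best bound previously proved with a fast decoder when both gains and delays are unknown. Recent schemes for asynchronous access, such as [9], [10], concern the unsourced setting.

For synchronous devices with *known* gains, Chen, Chen and Guo [2] found the capacity and the identification cost using exhaustive decoding. In our notation their result corresponds to about $\rho K$ complex symbols. Robin and Erkip give bounds for fading without channel knowledge [3] and study on-off signaling with noncoherent detection [4].

The synchronous problem is a form of sparse support recovery. For Gaussian codebooks and exhaustive decoding, the order $K+K\log(N/K)/\log K$ appears in [5], [6]. Sparse-graph codes decode in sublinear time from $O(K\log(N/K))$ measurements when the coefficients are quantized [7]. For $C$-approximate sparse recovery, Price and Woodruff [8] showed that the number of measurements falls by a factor of about $\log C$. None of these results gives the leading constant for unknown gains.

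Our construction borrows several ideas:

- Combs of equally spaced tones are those of interleaved FDMA [11].
- Joint decoding of the few devices in a slot is as in $T$-fold ALOHA [12].
- Exponential power profiles for successive decoding appear in [13], [14].
- Our covering argument resembles those for random projections of doubling sets [15].
- The repair step combines Kautz–Singleton codes [16] with bit testing [17].
- Long messages are fragmented as in coded compressed sensing [18].

The second code follows the peeling architecture of [1] and [7]. The converse conditions on correct decoding, as in [19].

### B. Contributions

1. We determine the minimum codelength to first order for all $N\ge K$, $S$ and $M$, with a strong converse. Compared with (1), the term $K\log(NS)$ shrinks by a factor of order $\log K$, and the delays cost only an additive $M$.
2. We attain this length with nearly linear decoding complexity and with no upper bound on the gains.
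3. We give a simpler code of optimal order whose decoding cost is that of one FFT.

### C. Paper Organization and Notations

Section II states the model and the results. Sections III and IV describe the signaling and the decoder. Sections V–VII prove the three theorems, and Section VIII concludes.

We write $\log$ for the base-2 logarithm, $\ln$ for the natural logarithm, $\iota=\sqrt{-1}$, and $[n]=\{0,\dots,n-1\}$. A power of two is a number $2^i$ with $i\in\mathbb Z$. Throughout, $\Lambda=\lceil\log K\rceil$ and $K$ is large. Implied constants depend only on quantities that have been declared fixed. Auxiliary symbols are reused in Sections VI and VII.

## II. System Model and Main Results

We use the model of [1]. Each of $N$ devices has $S$ messages. An unknown set $\mathcal K$ of at most $K\le N$ devices is active. Active device $k$ sends the codeword $s_k\in\mathbb C^L$ of its message, where $\|s_k\|_2^2\le L$. The receiver observes one codeword duration:
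$$x_i=\sum_{k\in\mathcal K}a_k s_{k,i-m_k}+w_i,\qquad 0\le i<L. \tag{2}$$
Here $s_{k,i}=0$ for $i<0$, the delays satisfy $m_k\in\{0,\dots,M\}$, and the gains satisfy $|a_k|\ge a$. The $w_i$ are independent $\mathcal{CN}(0,1)$. Any other fixed noise variance or power limit can be absorbed into $a$.

As in the proofs of [1], the code is drawn at random and is known to the receiver. Decoding is correct if it returns exactly the active devices and their messages. A code has *error probability at most $\epsilon$* if, for every fixed choice of active set, messages, gains and delays, decoding fails with probability at most $\epsilon$ over the code and the noise. Complexity counts elementary operations on real numbers and lookups in the code's tables.

Define
$$\rho=\frac{\log(NS/K)}{\log K},\qquad \ell(\rho)=\frac1{1-e^{-1/\rho}},\qquad \ell(0)=1 .$$
Since $\ell'(\rho)=\big(2\rho\sinh\frac1{2\rho}\big)^{-2}\in(0,1)$ and $1-e^{-x}\le x$, the function $\ell$ is increasing and 1-Lipschitz, and
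$$\max\{1,\rho\}\le\ell(\rho)\le1+\rho=\frac{\log(NS)}{\log K}. \tag{3}$$

**Theorem 1.** *For every $a,\delta>0$ there exist $\alpha,K_0$ such that, for all $N\ge K\ge K_0$, $S\ge1$ and $M\ge0$, there is a code of length $L=M+B$ with*
$$B\le(1+\delta)K\ell(\rho)$$
*and error probability at most $\alpha/K$. It is decoded in at most $\alpha B\big(\log B+2^{\alpha(\log\log K)^4}\big)$ operations.*

**Theorem 2.** *For every $a>0$ there exist $\alpha,K_0$ such that, for all $N\ge K\ge K_0$, $S\ge1$ and $M\ge0$, there is a code of length $L=M+B$ with*
$$B\le\alpha K\log(NS)/\log K$$
*and error probability at most $\alpha/K$. It is decoded in at most $\alpha B\log B$ operations.*

**Theorem 3.** *For every $a,\delta>0$ and $\epsilon\in(0,1)$ there exists $K_0$ such that, for all $N\ge K\ge K_0$, $S\ge1$ and $M\ge0$, every code with error probability at most $\epsilon$ satisfies*
$$L\ge(1-\delta)\big(M+K\ell(\rho)\big).$$
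*If $\rho\ge\delta$, this holds even for codes that need only work when $a\le|a_k|\le\bar a$, for any fixed $\bar a>a$. In that case $K_0$ also depends on $\bar a$.*

Theorems 1 and 3 together give the formula in the abstract. For example, discovering $K$ out of $K^2$ devices takes about $M+1.582K$ symbols, whereas (1) is of order $(K+M)\log K$.

When $\log(NS)$ is at most polynomial in $K$, Theorem 2 uses $O(K\log(NS))$ operations for every $M$. It then improves both the length and the complexity in [1], even for $M=0$.

The error criterion matters. Suppose $N\ge2K$ and $L-M<2K$, and fix one code. With all delays equal to $M$, the observed parts of any $2K$ codewords are linearly dependent. Scaling a dependency among distinct devices gives two admissible inputs with the same output. Thus, when $\ell(\rho)<2$, no single code of the optimal length can serve all inputs.

## III. Comb OFDMA Signaling

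### A. Combs

Let $B=B_0D$ and $L=M+B$. For $c\in[B_0]$, *comb* $c$ consists of the $D$ tones with frequencies $(c+jB_0)/B$, $j\in[D]$. A device with tone coefficients $X_{c,j}$ sends
$$s_i=B^{-1/2}\sum_{c,j}X_{c,j}\,e^{2\pi\iota(c+jB_0)i/B},\qquad 0\le i<L.$$
Its energy is at most $\lceil L/B\rceil\|X\|_2^2$, so the power limit holds if $\|X\|_2^2\le B/2$.

The receiver applies a unitary Fourier transform to $x_M,\dots,x_{L-1}$, in $O(B\log B)$ operations. With $\omega=e^{-2\pi\iota/D}$, it obtains
$$Y_{c,j}=\sum_{k\in\mathcal K}\big(a_ke^{-2\pi\iota cm_k/B}\big)\,\omega^{jm_k}X_{k,c,j}+W_{c,j}, \tag{4}$$
where the $W_{c,j}$ are independent $\mathcal{CN}(0,1)$. Within one comb, a delay changes the phase of the unknown gain and otherwise matters only through the *shift* $m_k \bmod D$. A small $D$ therefore makes delays cheap, however large $M$ is.

**Definition 1.** A *comb code* randomly assigns to each *label* one of $B_0$ combs and a vector in $\mathbb C^D$ of energy at most $K/2$. Its *size* is $B_0D$, which must be at least $K$. It is *reliable* if any set of at most $K$ distinct labels is recovered from (4) with probability $1-O(1/K)$. This must hold for all shifts and all gains of modulus at least $a$, whose phases may depend on the comb.

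A reliable comb code for $NS$ labels solves the access problem with $L=M+B_0D$.

### B. Long Messages

The next lemma reduces the problem to bounded $\rho$.

**Lemma 1.** *Fix $\delta\in(0,1)$ and an integer $\rho_0\ge4$. Suppose a reliable comb code for $K^{1+\rho_0}$ labels has size $B'$ and decoding cost $T'$. Then for all $N,S,M$ there is a code with error probability $O(1/K)$, length $M+B$ and decoding cost $O(B\log B+JT')$, where*
$$B=JB',\qquad J\le(1+\delta)\frac{1+\rho}{\rho_0-3}+1 .$$

*Proof.* We use expander codes [20]: for every $\delta>0$ there is $\gamma\in(0,1)$ such that, for all large $\log(NS)$, some binary code with at least $NS$ words and length at most $(1+\delta)\log(NS)$ corrects any fraction $\gamma$ of errors in linear time.

Each device encodes its identity and message with this code and cuts the result into $J$ fragments of $\lfloor(\rho_0-2)\log K\rfloor$ bits, padding the last. It also has an independent uniform header in $[K^3]$. It sends the label (header, $i$-th fragment) through the $i$-th of $J$ copies of the comb code, which occupy disjoint combs. The total energy is at most $JK/2\le B/2$.

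The active headers are distinct with probability at least $1-1/K$. Given this, Markov's inequality shows that at most $\gamma J/2$ copies fail, with probability $1-O(1/K)$. The active headers are then exactly those returned by more than half of the copies. For each of them, at most a fraction $\gamma$ of the code bits is wrong or missing, so the outer code recovers the identity and message.

Outputs with more than $K$ labels are discarded. Sorting the remaining labels and decoding the outer code take $O(B\log B)$ operations. ∎

### C. Slots, Power Levels and Tree Codewords

Fix $\delta\in(0,1/4)$ and $0<\rho_-<\rho_+$. For $\rho\in[\rho_-,\rho_+]$ we construct a comb code for $\lfloor K^{1+\rho}\rfloor$ labels. Write $\ell=\ell(\rho)$, and let $\kappa>0$ be a small constant to be fixed in Lemma 3. Set
$$t=\lceil\log\Lambda\rceil,\quad n=t^2,\quad \Gamma=2^{t^2},\quad T=\Lambda^{12},\quad C_0=(1+3\delta)\ell n,\quad C=\lceil(1+4\delta)\ell n\rceil,$$
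$$\lambda=\lceil\rho\log K+\log n\rceil,\qquad \theta=K^{-\kappa/\lambda},\qquad d=\frac{\lambda}{2\kappa\log K}.$$
Note that $d=O(1)$, $\theta^\lambda=K^{-\kappa}$ and $\log(1/\theta)=1/(2d)$. Every fixed power of $\Lambda$ is $2^{O(t)}$, whereas $\Gamma=K^{o(1)}$.

There are $B_0=\lceil K/(n\Lambda^{10})\rceil$ combs. Each contains $\Lambda^{10}$ *slots* of $C$ tones. The total number of slots is $B_1=B_0\Lambda^{10}$, which is $(1+o(1))K/n$ and at least $K/n$.

A uniformly random injection maps each label $u$ to a *cell* $(\sigma,\xi)\in[B_1]\times\{0,1\}^\lambda$. Independently, each label receives a uniform *tag* $h_u\in[T]$ and a *level* $p_u\in[0,1]$ with density
$$f(p)=\frac{\ell-1}{\rho}e^{p/\rho}.$$
Its amplitude is $A_u=K^{2\kappa+(1/2-3\kappa)p_u}$, which lies in $[K^{2\kappa},K^{1/2-\kappa}]$.

Let $F(p)=\mathsf P\{p_u\ge p\}$. On $[0,1]$ we have $F(p)=\ell-(\ell-1)e^{p/\rho}$. Hence
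$$F(p)+\rho f(p)\le\ell\qquad\text{for all real }p, \tag{5}$$
with equality on $[0,1]$.

Informally, (5) is a budget of dimensions at each received power level. Every stronger device uses one dimension for its unknown gain, and the devices at that level use the remaining dimensions for their labels. Solving $F-\rho F'=\ell$ with $F(0)=1$ and $F(1)=0$ is what produces $\ell(\rho)$.

Each slot has its own random vectors $g_{h,v}\in\mathbb C^C$, one for each tag $h$ and each binary string $v$ of length at most $\lambda$, including the empty string. All entries are independent and uniform on the unit disk. Label $u$, with cell $(\sigma,\xi)$, sends in slot $\sigma$ the *tree codeword*
$$A_u\sum_{i=0}^{\lambda}\theta^i\,g_{h_u,\,\xi_1\cdots\xi_i}.$$
Later bits of $\xi$ have smaller amplitudes, so they can be decoded a few at a time.

### D. Repair Tones

A few slots will be overloaded or otherwise undecodable. To recover their labels, each comb has some extra tones.

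Let $r=\lceil(1+\rho)\log K\rceil$, and let $q$ be a prime in $[\Lambda^4,2\Lambda^4]$. Each comb contains $q^2$ *buckets* of $r+1$ tones, indexed by $\mathbb F_q^2$. A label $u$ with bits $u_0,\dots,u_{r-1}$ sends $A_u(1,u_0,\dots,u_{r-1})$ in each of the $q$ buckets $(y,\sum_iu_iy^i)$, $y\in\mathbb F_q$, of its own comb. Two distinct labels share fewer than $r$ buckets.

Let $D$ be the least prime that is at least $\Lambda^{10}C+q^2(r+1)$. By the prime number theorem, $D=(1+o(1))\Lambda^{10}C$. Hence
$$K\le B_0D\le(1+5\delta)K\ell. \tag{6}$$
The energy of each label is at most $D(\lambda+1)^2K^{1-2\kappa}\le K/2$.

## IV. Device Identification and Message Decoding

### A. Slot Decoding

Fix a slot. A *configuration* is a set of at most $C$ *entries* $(h,m,\xi,b)$ with distinct tags. Here $m\in\mathbb Z_D$ is a shift, $\xi\in\{0,1\}^\lambda$, and $b\ne0$ is a complex gain. An entry whose gain becomes zero is dropped.

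We identify a configuration $z$ with an array. Set $z(h,m,v)=b\theta^{|v|}$ if $(h,m,\xi,b)$ is an entry and $v$ is a prefix of $\xi$, and set all other values to zero. Let $\|\cdot\|$ be the maximum norm on arrays. On the tones $j$ of the slot, define
$$(\Phi z)(j)=\sum_{h,m,v}z(h,m,v)\,\omega^{jm}g_{h,v}(j).$$
A configuration has at most $C(\lambda+1)$ nonzero values, so
$$\|\Phi(z-z')\|_\infty\le2C(\lambda+1)\|z-z'\|. \tag{7}$$

For an active device $k$ with label $u_k$, let $b_k$ be $A_{u_k}$ times the gain in (4). If the slot holds at most $C$ devices and their tags are distinct, they form a configuration $\beta$ with gains $b_k$. The slot's output is then $Y=\Phi\beta+W$.

For $R>0$, the *net* $\mathcal N_R$ consists of the configurations that satisfy three conditions:

- Every gain $b$ lies in $(R/\Gamma)\mathbb Z[\iota]$.
- In every entry, $\xi_i=0$ whenever $|b|\theta^i<R/\Gamma$.
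- The number of entries, plus $d$ times the number of *open* entries, is at most $C_0$. An entry is open if $|b|\theta^\lambda\le3R$.

The decoder maintains an estimate $z$ and a radius $R$. An entry of $z$ is *settled* if $|b|\theta^\lambda>R$.

**Algorithm 1 (Slot-Decode).** Start with $z$ empty and $R=\infty$. Repeat the following at most $C\Lambda+1$ times.

1. *Refit.* Form $z^\circ$ by keeping the settled entries of $z$ and re-estimating their gains from $Y$ by least squares. Let $R^\circ$ be the least power of two that is at least $\Gamma(\|Y-\Phi z^\circ\|_\infty+\Lambda)$. If $R^\circ<R$, set $(z,R)\leftarrow(z^\circ,R^\circ)$.
2. *Stop.* If $R\le K^{\kappa/2}$, return the settled entries of $z$.
3. *Refine.* Replace $z$ by a minimizer of $\|Y-\Phi z'\|_\infty$ over all $z'\in\mathcal N_R$ with $\|z'-z\|\le2R$. Then halve $R$.

If Step 3 has no candidate, or the iterations run out, return the empty set.

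Step 1 skips the scales at which no device is being resolved. This makes the running time independent of the sizes of the gains.

### B. Overall Framework

**Algorithm 2.** Do the following in each comb.

1. Run Algorithm 1 on every slot $\sigma$. Convert each returned entry $(h,m,\xi,b)$ into a *report* $(u,m,b)$, where $u$ is the label in cell $(\sigma,\xi)$. Discard the entry if the cell is empty.
2. Subtract from the repair tones the signals predicted by all reports. In each bucket, read off a label by comparing the moduli of its last $r$ tones with $K^\kappa$.
3. For each label $u$ that was reported or read off, temporarily undo the subtraction of its own reports. Output $u$ if the first tone has modulus above $K^\kappa$ in more than half of its $q$ buckets.

## V. Proof of Theorem 1 (the Optimal Codelength)

### A. Key Definitions and Propositions

Let $\mathcal K_\sigma$ be the set of active devices in slot $\sigma$. For each device $k$, let $\mathcal R_k$ be the set of powers of two in $[K^{-\kappa}|b_k|/2,\;2\Gamma^2|b_k|]$. Then $|\mathcal R_k|\le\Lambda$. Put $\mathcal R=\bigcup_{k\in\mathcal K_\sigma}\mathcal R_k$, and define the *cost*
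$$c_k(R)=\mathbf 1\Big\{|b_k|\ge\frac R{2\Gamma}\Big\}+d\,\mathbf 1\Big\{\frac R{2\Gamma}\le|b_k|\le4RK^\kappa\Big\}.$$

**Definition 2.** A slot is *good* if the following hold, and *bad* otherwise.

- (G1) $|\mathcal K_\sigma|\le C_0$, and the tags are distinct.
- (G2) $\sum_{k\in\mathcal K_\sigma}c_k(R)\le C_0$ for all $R\in\mathcal R$.
- (G3) $\|\Phi(z-\beta)\|_\infty\ge\|z-\beta\|/\Gamma$ whenever $z$ is obtained from $\beta$ by changing gains, possibly to zero.
- (G4) $\|\Phi(z-\beta)\|_\infty>5C(\lambda+1)R/\Gamma$ for all $R\in\mathcal R$ and all $z\in\mathcal N_R$ with $R/2<\|z-\beta\|\le3R$.

**Proposition 1.** *With probability $1-O(1/K)$, every comb has fewer than $\Lambda$ bad slots and every slot has fewer than $\Lambda$ active devices.*

**Proposition 2.** *Suppose a slot is good and $\|W\|_\infty\le\Lambda$. Then Algorithm 1 returns exactly the entries of $\beta$, except that each gain may be in error by at most $K^{\kappa/2}$.*

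**Proposition 3.** *Suppose the event of Proposition 1 holds and $\|W\|_\infty\le\Lambda$ on all tones. Then Algorithm 2 outputs exactly the active labels.*

The noise bound fails with probability $O(Ke^{-\Lambda^2})$. The three propositions therefore show that the comb code is reliable, with size bounded by (6).

To deduce the length in Theorem 1, let $\rho_0=\lceil1/\delta\rceil+4$ and $[\rho_-,\rho_+]=[\delta,\rho_0^2]$.

- If $\rho\in[\rho_-,\rho_+]$, use the comb code directly.
- If $\rho<\delta$, use the comb code with parameter $\delta$. By (3), $\ell(\delta)\le(1+\delta)\ell(\rho)$.
- If $\rho>\rho_0^2$, apply Lemma 1 to the comb code with parameter $\rho_0$. By (3) and (6),
$$B\le(1+5\delta)K(1+\rho_0)\Big((1+\delta)\frac{1+\rho}{\rho_0-3}+1\Big)\le(1+O(\delta))K\rho .$$

In each case $B\le(1+O(\delta))K\ell(\rho)$ with an absolute implied constant, and it remains to rescale $\delta$. The complexity is bounded in Section V-E.

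### B. Proof of Proposition 1

We first count net points and bound the mean cost.

**Lemma 2.** *For every configuration $z$ and every $R>0$, at most $2^{O(t^3)}\Gamma^{2C_0}$ points of $\mathcal N_R$ lie within distance $3R$ of $z$. They can be listed in $2^{O(t^4)}$ operations.*

*Proof.* There are at most $(2TD+1)^C=2^{O(t^3)}$ ways to choose the tags, the shifts, and which entries are open. Fix such a choice obeying the third condition in the definition of $\mathcal N_R$.

Consider one entry $(h,m,\xi,b)$. Its gain is within $3R$ of $z(h,m,\varnothing)$, which leaves at most $(7\Gamma)^2$ values.

Fix $b$. If $|b|\theta^i>3R$, then $z(h,m,\xi_1\cdots\xi_i)\neq0$, so $\xi_i$ is determined by the entry of $z$ with tag $h$. If $|b|\theta^i<R/\Gamma$, then $\xi_i=0$. Thus no bit is free unless the entry is open, and an open entry has at most $1+2d\log(3\Gamma)$ free bits.

Each entry therefore has $O(\Gamma^2)$ possibilities, multiplied by $O(\Gamma^{2d})$ if it is open. The product is at most $2^{O(C)}\Gamma^{2C_0}$. This argument also lists the candidates, and $\Gamma^{2C_0}=2^{O(t^4)}$. ∎

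**Lemma 3.** *If $\kappa$ is small enough in terms of $\delta$ and $\rho_-$, then $\mathsf E\,c_k(R)\le(1+\delta)\ell$ for every gain $a_k$ and every $R>0$. The expectation is over the level.*

*Proof.* Let $p$ be the level. For some real $\tau$,
$$c_k(R)=\mathbf 1\{p\ge\tau\}+d\,\mathbf 1\{\tau\le p\le\tau+\Delta\},\qquad \Delta=\frac{\kappa\log K+\log(8\Gamma)}{(1/2-3\kappa)\log K}.$$
By (5), $f\le\ell/\rho$ everywhere. Applying (5) again gives $\rho f\le\ell-F(\tau)+\Delta\ell/\rho$ on $[\tau,\tau+\Delta]$. Since $d\Delta/\rho\ge1$,
$$\mathsf E\,c_k(R)\le F(\tau)+\frac{d\Delta}\rho\Big(\ell-F(\tau)+\frac{\Delta\ell}\rho\Big)\le\frac{d\Delta}{\rho}\Big(1+\frac\Delta\rho\Big)\ell .$$
As $K\to\infty$, we have $\Delta\to2\kappa/(1-6\kappa)$ and $d\Delta/\rho\to1/(1-6\kappa)$, uniformly in $\rho$. The claim follows for small $\kappa$. ∎

Now condition on the contents of fewer than $\Lambda$ other slots, meaning their devices, cells, tags, levels and tree vectors. We show that slot $\sigma$ is bad with conditional probability at most $\Lambda^{-11}$.

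*Conditions (G1) and (G2).* The remaining devices occupy uniformly random distinct cells of the remaining slots. So any $i$ given devices all lie in slot $\sigma$ with probability at most $\mu^i$, where $\mu=1/(B_1-\Lambda)$ and $K\mu\le(1+o(1))n$.

Let $c_{k'}\in[0,1+d]$ be independent variables, also independent of the cells, with means at most $(1+\delta)\ell$. Choose a constant $s>0$ such that $e^{sy}-1\le(1+\delta/2)sy$ on $[0,1+d]$. Expanding the product $\prod_{k'\ne k}\big(1+\mathbf 1\{k'\in\mathcal K_\sigma\}(e^{sc_{k'}}-1)\big)$ gives
$$\mathsf E\Big[\mathbf 1\{k\in\mathcal K_\sigma\}\,e^{s\sum_{k'\in\mathcal K_\sigma\setminus\{k\}}c_{k'}}\Big]\le\mu\prod_{k'\neq k}\big(1+\mu\,\mathsf E(e^{sc_{k'}}-1)\big)\le\mu\,e^{(1+2\delta)s\ell n}.$$
By Markov's inequality, and because $c_k\le1+d$,
$$\mathsf P\Big\{k\in\mathcal K_\sigma,\ \sum_{k'\in\mathcal K_\sigma}c_{k'}>C_0\Big\}\le\mu\,e^{-s(\delta\ell n-1-d)}.$$
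Apply this once with $c_{k'}=1$. Apply it also, given the level of $k$, with $c_{k'}=c_{k'}(R)$ for each $R\in\mathcal R_k$; Lemma 3 bounds these means. Summing over $k$ and $R$ gives probability $2^{-\Omega(t^2)}$. Among at most $C_0$ devices, two tags coincide with probability at most $C^2/T=o(\Lambda^{-11})$.

For the other two conditions, fix the devices, cells, tags and levels in the slot, and assume (G1). Only the tree vectors remain random. We use the following fact: if $g$ is uniform on the unit disk, then
$$\mathsf P\{|\gamma g+y|\le\eta\}\le(\eta/|\gamma|)^2\qquad(\gamma\ne0,\ y\in\mathbb C). \tag{8}$$

*Condition (G3).* Let $\psi_k\in\mathbb C^C$ be the shifted tree codeword of device $k$ with unit gain. These vectors are independent because the tags are distinct.

Choose $\nu_k$ with $\|\nu_k\|_1=1$, depending only on the other devices, such that $\nu_k^{\mathsf T}\psi_{k'}=0$ for all $k'\ne k$. Some coordinate of $\nu_k$ has modulus at least $1/C$. Applying (8) to that coordinate of the root vector in $\psi_k$ shows that $|\nu_k^{\mathsf T}\psi_k|<1/\Gamma$ has probability at most $(C/\Gamma)^2$.

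If this happens for no $k$, then $\|\sum_ke_k\psi_k\|_\infty\ge\max_k|e_k|/\Gamma$ for all coefficients $e_k$. This is (G3), which therefore fails with probability at most $C^3/\Gamma^2$.

*Condition (G4).* Fix $R$ and $z$ as in (G4). Choose $(h,m,v)$ such that $e=(z-\beta)(h,m,v)$ satisfies $|e|>R/2$.

Each of $z$ and $\beta$ has at most one entry with tag $h$. So the coefficient of $g_{h,v}(j)$ in $\Phi(z-\beta)(j)$ has the form
$$\gamma_j=e\,\omega^{jm}+e'\omega^{jm'}$$
with $m'\ne m$, where $e'$ may be zero. Since $D$ is prime, the points $e\,\omega^{j(m-m')}$, $j\in[D]$, are pairwise at distance at least $4|e|/D>2R/D$. Hence $|\gamma_j|\ge R/D$ on all but at most one tone.

By (8), this $z$ violates (G4) with probability at most $(5C(\lambda+1)D/\Gamma)^{2(C-1)}$. By Lemma 2 and $|\mathcal R|\le C\Lambda$, condition (G4) fails with probability at most
$$2^{O(t^3)}\,\Gamma^{-2(C-1-C_0)}=2^{-\Omega(t^4)}.$$

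Together these estimates give the bound $\Lambda^{-11}$. Exposing slots one at a time, any $\Lambda$ given slots are all bad with probability at most $\Lambda^{-11\Lambda}$. So a given comb has at least $\Lambda$ bad slots with probability at most $\Lambda^{10\Lambda}\Lambda^{-11\Lambda}\le K^{-3}$.

A given slot has at least $\Lambda$ devices with probability at most $\binom K\Lambda B_1^{-\Lambda}\le(\mathrm en/\Lambda)^\Lambda\le K^{-3}$. A union bound completes the proof. ∎

### C. Proof of Proposition 2

We show by induction that $\|z-\beta\|\le R$ throughout. This is trivial at the start. Whenever it holds, comparing the arrays at strings of length $\lambda$ gives two facts:

- (i) Every settled entry has the tag, shift and string of an entry of $\beta$.
- (ii) Every device with $|b_k|\theta^\lambda>2R$ has a settled entry.

*Step 1.* By (i), $z^\circ$ is obtained from $\beta$ by changing gains. So (G3) gives
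$$\|z^\circ-\beta\|\le\Gamma(\|Y-\Phi z^\circ\|_\infty+\Lambda)\le R^\circ,$$
and the invariant is preserved.

Let $b^*$ be the largest $|b_k|$ among the devices of the slot that have no settled entry before this step, and let $b^*=0$ if there are none. Comparing the least-squares fit with the true gains of the settled devices gives
$$\|Y-\Phi z^\circ\|_\infty\le\sqrt C\,\big(C(\lambda+1)b^*+\Lambda\big).$$
Hence $R^\circ\le\Gamma^2(b^*+1)$. After Step 1, therefore,
$$K^{-\kappa}b^*/2\le R\le\Gamma^2(b^*+1). \tag{9}$$
The lower bound follows from (ii) if $z$ was kept. If $z$ was replaced, it follows from $R\ge\|z^\circ-\beta\|\ge b^*$.

*Step 2.* If $R\le K^{\kappa/2}$, every device satisfies $|b_k|\theta^\lambda\ge aK^\kappa>2R$. By (i), (ii) and the invariant, the output is as claimed.

*Step 3.* Here $R>K^{\kappa/2}$. Then (9) forces $b^*\ge1$, and so $R\in\mathcal R$.

Form $\tilde\beta$ by rounding each gain of $\beta$ to the nearest point of $(R/\Gamma)\mathbb Z[\iota]$ and zeroing the bits that the net requires to be zero. Then $\|\tilde\beta-\beta\|\le2R/\Gamma$. An entry survives the rounding only if $|b_k|\ge R/(2\Gamma)$, and it is open only if $|b_k|\le4RK^\kappa$. Thus (G2) gives $\tilde\beta\in\mathcal N_R$. Also $\|\tilde\beta-z\|\le2R$, so $\tilde\beta$ is a candidate.

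By (7), the minimizer $z'$ satisfies
$$\|\Phi(z'-\beta)\|_\infty\le\|Y-\Phi\tilde\beta\|_\infty+\Lambda\le4C(\lambda+1)\frac R\Gamma+2\Lambda\le5C(\lambda+1)\frac R\Gamma .$$
Since $\|z'-\beta\|\le3R$, condition (G4) forces $\|z'-\beta\|\le R/2$. The invariant is again preserved.

Step 3 is executed at strictly decreasing radii in $\mathcal R$, and $|\mathcal R|\le C\Lambda$. So the algorithm returns at Step 2 before its iterations run out. ∎

### D. Proof of Proposition 3

Fix a comb. Let $\mathcal S$ be the set of labels that are active or reported in its bad slots. Each slot yields at most $C\le\Lambda$ reports, so $|\mathcal S|\le2\Lambda^2$.

By Proposition 2, the noise and the cancellation errors from all good slots contribute at most
$$\Lambda+\Lambda^{10}CK^{\kappa/2}<K^\kappa$$
to any repair tone.

For any label $u$, call a bucket of $u$ *clean* if no label in $\mathcal S\setminus\{u\}$ uses it. At most $2\Lambda^2r<q/2$ of its buckets are not clean.

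Subtract all reports except those of $u$. A clean bucket then contains the received signal of $u$, if $u$ is active in this comb, plus a disturbance smaller than $K^\kappa$. The nonzero coordinates of that signal have modulus at least $aK^{2\kappa}>2K^\kappa$.

It follows that every active label that was not reported is read off in Step 2. It also follows that the majority test in Step 3 is correct for every label. ∎

### E. Complexity

By Lemma 2, Algorithm 1 takes $2^{O(t^4)}$ operations on any input. Steps 2 and 3 of Algorithm 2 take $\Lambda^{O(1)}$ operations per comb. The comb code is therefore decoded in $K2^{O(t^4)}$ operations. Adding the FFT, and using Lemma 1 when $\rho$ is large, gives the stated bound. This proves Theorem 1. ∎

## VI. Proof of Theorem 2 (Decoding at the Cost of an FFT)

By Lemma 1 with $\rho_0=4$, it suffices to construct a reliable comb code for $K^5$ labels with size and decoding cost $O(K)$.

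### A. Signaling and Decoding

Let $G=\lceil K^{1/4}\rceil$ and $B_0=\lceil K/G\rceil$, and let $\nu$ be a large constant integer. Each comb has 20 groups of $\nu G$ *bins*. Each bin has 42 consecutive tones, so $D=840\nu G$.

Each label independently chooses a uniform comb and a uniform bin in each group of that comb. In these 20 bins, label $u$ sends
$$K^{0.45}\big(1,\,1,\,e^{2\pi\iota u_1/G},\dots,e^{2\pi\iota u_{20}/G},\,\psi_u\big).$$
Here $u_1,\dots,u_{20}$ are the base-$G$ digits of $u$. The *signature* $\psi_u\in\mathbb C^{20}$ has independent entries uniform on the unit disk. The energy is at most $840K^{0.9}\le K/2$.

To examine a bin, the receiver proceeds as follows.

1. It estimates the shift $m$ by rounding the phase of the ratio of the first two tones.
2. It estimates the received gain $b$ from the first tone, and the digits of $u$ by rounding phases.
3. It *accepts* if $|b|>K^{0.2}$ and every signature tone is within $K^{0.1}$ of the value predicted by $(u,m,b)$.

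On acceptance, it outputs $u$, subtracts the predicted signal from the 20 bins of $u$, and re-examines those bins. It stops when no bin is accepted, or after $K$ acceptances. This takes $O(K)$ operations.

### B. Error Analysis

Call two active devices adjacent if they share a bin. The following events all hold with probability $1-O(1/K)$.

*(F1) Every connected component has at most $0.01\log K$ devices.* Given the choices of one device, another is adjacent to it with probability at most $20/(\nu K)$. Counting spanning trees, a connected set of $i$ devices exists with probability at most
$$\binom Ki\,i^{i-2}\Big(\frac{20}{\nu K}\Big)^{i-1}\le K\mathrm e^i(20/\nu)^{i-1}.$$
For $i=\lceil0.01\log K\rceil$ and large $\nu$, this is at most $1/K$.

*(F2) Every nonempty set of at most $\log K$ active devices has a bin used by exactly one of them.* A minimal counterexample has $i\ge2$ devices, all in one comb. In each group, at least $i/2$ of them choose a bin already chosen by an earlier one. This has probability at most $(4i/G)^{i/2}$ per group. The union bound is $\sum_{i=2}^{\log K}K^i(4i/G)^{10i}=o(1/K)$.

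*(F3) Signatures expose collisions.* Take any bin, any subset $\mathcal A$ of its devices, and any pair $(u,m)$ such that $\mathcal A$ contains a label $u'\ne u$. The event is that the total signal of $\mathcal A$ on the signature tones is at maximum-norm distance more than $K^{0.2}$ from every multiple of $(\omega^{jm}\psi_u(j))_j$.

To bound the failure probability, condition on the bin choices, on all signatures except $\psi_{u'}$, and on the coordinate of $\psi_{u'}$ at which $|\psi_u|$ is largest. Failure confines the total signal on each of the other 19 tones to a fixed disk of radius $2K^{0.2}$. By (8), this has probability $O(K^{-9.5})$. Under (F1) there are only $O(K^{6.3})$ choices of bin, subset and pair.

*(F4) The noise satisfies $\|W\|_\infty\le\Lambda$.*

Assume these events, and suppose all acceptances so far had the correct label and shift. Each new gain error is at most the current disturbance. So after $i$ subtractions in a component, the disturbance on its tones is at most $2^i\Lambda\le K^{0.02}$. There are three cases for a bin.

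- If no device remains in it, then $|b|\le K^{0.02}$ and the bin is rejected.
- If two or more remain, the bin is rejected by (F3).
- If exactly one remains, the phase errors are $O(K^{-0.43})$, far below $1/D$ and $1/G$. The shift and label are then correct, and the bin is accepted.

By (F1) and (F2), a bin of the third kind exists as long as any device remains. All labels are therefore recovered. ∎

## VII. Proof of Theorem 3 (the Converse)

Set every delay equal to $M$, and let $B=L-M$. If $B\le0$, the output is pure noise, and some active set is decoded with probability at most $2^{-K}$. So $B\ge1$.

The theorem is now immediate if $M>K\ell(\rho)/\delta$ or $B>K\ell(\rho)$. We may therefore assume $L=O(K\ell(\rho))$. From here on, $s_k\in\mathbb C^B$ denotes the observed part of a codeword, and entropies are in nats.

### A. The Case $\rho\ge\delta$

We raise the noise level gradually and track the receiver's uncertainty about the labels. Two effects are compared. Devices that are still visible limit how fast the uncertainty can grow, while devices that are no longer visible force it to be large.

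It suffices to treat gains with $a\le|a_k|\le\bar a$. Put $c=(a+\bar a)/2$, $r=(\bar a-a)/2$ and $p=1-\epsilon$.

*1) The input distribution.* Form $K$ disjoint groups of $\lfloor N/K\rfloor$ devices. Independently for each group $k$, let $U_k$ be uniform over its $Q=\lfloor N/K\rfloor S$ pairs of device and message. Write $U=(U_1,\dots,U_K)$, and let $s_k$ be the codeword of $U_k$. Since $\ln Q\ge\rho\ln K-\ln2$,
$$\ln Q\to\infty,\qquad L=o(K\ln Q).$$

Let $G_k\sim\mathcal{CN}(0,v)$ be independent, and let $\hat G_k$ be the point of $r\mathbb Z[\iota]$ nearest to $G_k$. Fix the constant $v>0$ so small that $\mathsf P\{\hat G_k\ne0\}\le\delta p$. For $\tau\ge1$, define
$$Y_\tau=\sum_k(c+G_k)s_k+W+\sqrt{\tau-1}\,W',$$
where $W$ and $W'$ are independent $\mathcal{CN}(0,I)$.

Let $V$ list all the $\hat G_k$, together with $U_k$ for those $k$ with $\hat G_k\neq0$. From $(Y_1,V)$ one can compute $Y_1-\sum_k\hat G_ks_k$. This is an admissible channel output, because $|G_k-\hat G_k|\le r$.

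By averaging, we can fix the code, any randomness in the decoder, and the first $M$ noise samples so that the decoder succeeds on this output with probability at least $p$. Let $P$ be the resulting law, and let $\tilde P$ be $P$ conditioned on success. Then $\tilde P\le P/p$, and $W'$ remains independent of everything else under $\tilde P$. Define
$$J(\tau)=H_{\tilde P}(U\mid Y_\tau).$$

*2) The endpoints.* Under $\tilde P$, the vector $U$ is a function of $(Y_1,V)$. Hence
$$J(1)\le H_{\tilde P}(V)\le\mathsf E_{\tilde P}[-\ln P(V)]\le\frac{H_P(V)}p\le(\delta+o(1))K\ln Q. \tag{10}$$

Next apply Lemma 4 of the Appendix with $X=U$, $Y=Y_K$, no $X'$, and $\mathcal A$ the sure event. Take the reference law in which $Y_K\sim\mathcal{CN}(\mathsf E_PY_K,KI)$ independently of $U$. By convexity of the divergence and independence of the devices,
$$\Delta\le\frac1K\sum_k\mathsf E_P\|(c+G_k)s_k\|_2^2\le(c^2+v)L.$$
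Therefore
$$J(K)\ge(1-o(1))K\ln Q. \tag{11}$$

*3) Visible devices limit the growth of $J$.* Define
$$\Sigma_\tau=\tau I+v\sum_ks_ks_k^\dagger,\qquad Z_k(\tau)=v\,s_k^\dagger\big(\Sigma_\tau-vs_ks_k^\dagger\big)^{-1}s_k .$$
Under $P$ and given $U$, the vector $Y_\tau$ is Gaussian with covariance $\Sigma_\tau$. Its negative log-density is $\ln\det(\pi\Sigma_\tau)$ plus a nonnegative quadratic form with $P$-mean $B$. The $\tilde P$-mean of that form is at most $B/p$, and the divergence of $\tilde P$ from $P$ is at most $\ln(1/p)$. So the differential entropy satisfies
$$h_{\tilde P}(Y_\tau\mid U)=\mathsf E_{\tilde P}\ln\det(\pi\Sigma_\tau)+O(B),$$
uniformly in $\tau$.

We have $J(\tau)=H_{\tilde P}(U)-h_{\tilde P}(Y_\tau)+h_{\tilde P}(Y_\tau\mid U)$, and $h_{\tilde P}(Y_\tau)\ge h_{\tilde P}(Y_1)$. The Sherman–Morrison formula gives
$$\tau\frac{\mathrm d}{\mathrm d\tau}\ln\det\Sigma_\tau=B-\sum_k\frac{Z_k(\tau)}{1+Z_k(\tau)}.$$
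Consequently,
$$J(\mathrm e^x)\le J(1)+O(B)+\int_0^x\Big(B-\sum_k\mathsf E_{\tilde P}\frac{Z_k(\mathrm e^y)}{1+Z_k(\mathrm e^y)}\Big)\mathrm dy. \tag{12}$$

*4) Invisible devices force $J$ to be large.* Let $\zeta=\sqrt{\ln Q}$, and let $U_{-k}$ denote all labels except $U_k$. Apply Lemma 4 with $X=U_k$, $X'=U_{-k}$, $Y=Y_\tau$ and $\mathcal A=\{Z_k(\tau)\le\zeta\}$. Take the reference law in which device $k$ is silent.

Given $U$ and $G_k$, the two laws of $Y_\tau$ are Gaussian with the same covariance, and their means differ by $(c+G_k)s_k$. By convexity, the divergence given $U$ is at most $(c^2+v)Z_k(\tau)/v$. Hence $\Delta=O(\zeta)$, and
$$J(\tau)\ge\sum_kH_{\tilde P}(U_k\mid U_{-k},Y_\tau)\ge\ln Q\sum_k\tilde P\{Z_k(\tau)\le\zeta\}-O(K\zeta).$$
Since $Z/(1+Z)\ge1-\mathbf 1\{Z\le\zeta\}-1/\zeta$, it follows that
$$\sum_k\mathsf E_{\tilde P}\frac{Z_k(\tau)}{1+Z_k(\tau)}\ge K-\frac{J(\tau)}{\ln Q}-\eta K, \tag{13}$$
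where $\eta=O(1/\zeta)=o(1)$ does not depend on $\tau$.

*5) Combining the bounds.* Define the bounded monotone function
$$\varphi(x)=\frac BK-1+\eta+\frac{J(\mathrm e^x)}{K\ln Q}.$$
By (10), (12) and (13),
$$\varphi(x)\le\frac BK-1+\delta+o(1)+\frac1{\ln Q}\int_0^x\varphi(y)\,\mathrm dy,$$
where the $o(1)$ term is independent of $x$.

Let $\rho'=\ln Q/\ln K$. Grönwall's inequality at $x=\ln K$, together with (11), gives
$$\frac BK-o(1)\le\Big(\frac BK-1+\delta+o(1)\Big)\mathrm e^{1/\rho'}.$$
Multiplying by $\mathrm e^{-1/\rho'}$ and rearranging yields $B/K\ge(1-\delta-o(1))\ell(\rho')$. Finally, $\rho'\ge\rho-1/\log K$ and $\ell$ is 1-Lipschitz, so
$$B\ge(1-\delta-o(1))K\ell(\rho).$$

### B. The Case $\rho<\delta$

Here $\ell(\rho)\le1+\delta$, so it suffices to show $B\ge(1-O(\delta))K$. We may assume $\delta<1/4$.

Fix $K$ devices in some order, and one message for each. Independently make each device:

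- *heavy*, with gain $\mathcal{CN}(0,v)$, with probability $1-2\delta$;
- *weak*, with gain $a$, with probability $\delta$;
- *silent*, with probability $\delta$.

Call a device *covered* if its codeword lies in the span of the codewords of the earlier heavy devices. Let $X$ count the covered devices that are not heavy. Let $X'$ count the heavy devices that are not covered. The latter have linearly independent codewords, so $X'\le B$.

Fix the code and the heavy set, and let $v\to\infty$. The $2^X$ ways of making the covered non-heavy devices weak or silent are equally likely, and they give output laws whose total variation distances tend to zero. The probability that some heavy gain has modulus below $a$ also tends to zero. By Fatou's lemma, $1-\epsilon\le\mathsf E\,2^{-X}$.

Let $z=(1-2\delta)/(1-3\delta)$, and reveal the devices in order. Each multiplies $2^{-X}z^{-X'}$ by a factor with conditional mean $1-\delta$, whether or not it is covered. Hence
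$$1-\epsilon\le z^B(1-\delta)^K\le\exp\Big(\frac{\delta B}{1-3\delta}-\delta K\Big).$$
This gives $B\ge(1-3\delta)K-O(1)$. Rescaling $\delta$ in both cases completes the proof of Theorem 3. ∎

## VIII. Conclusion

To first order, asynchronous massive access with unknown gains requires $M+K/(1-e^{-1/\rho})$ symbols, and this length can be decoded in nearly linear time. Integer delays cost only their range $M$. Compared with the length $\rho K$ for known gains, unknown gains cost about one extra symbol per active device when $\rho$ is small and about half a symbol when $\rho$ is large and fixed.

The results are asymptotic. The constant $K_0$ in Theorem 1 is very large, and we make no claim about practical blocklengths. The comb argument also relies on integer delays. We have not determined the threshold for fractional delays or for a single code that serves every input. Nor do we know whether the optimal constant can be attained with $O(B\log B)$ operations.

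## Appendix: A Change-of-Measure Lemma

**Lemma 4.** *Let $X$ take $Q'$ values, and let $X'$ be discrete. Let $\tilde P$, $P$ and $P_0$ be laws of $(X,X',Y)$ with $\tilde P\le P/p$ and $P\ll P_0$. Suppose $P$ and $P_0$ agree on $(X,X')$, and that under $P_0$ the variable $X$ is uniform and independent of $(X',Y)$. For an event $\mathcal A$ determined by $(X,X')$, put*
$$\Delta=\mathsf E_P\big[\mathbf 1_{\mathcal A}\,D_{\rm KL}(P_{Y|X,X'}\,\|\,P_{0,Y|X,X'})\big].$$
*Then*
$$H_{\tilde P}(X\mid X',Y)\ge\tilde P(\mathcal A)\ln Q'-(\Delta+2)/p .$$

*Proof.* Let $\Theta=\mathrm dP/\mathrm dP_0$, and let $\Xi$ be the density of $\tilde P_{X',Y}$ with respect to $P_{0,X',Y}$. Almost surely under $\tilde P$,
$$Q'\,\tilde P(X\mid X',Y)=\frac{\mathrm d\tilde P/\mathrm dP_0}{\Xi}\le\frac{\Theta}{p\,\Xi}.$$
Write $\ln^+x=\max\{\ln x,0\}$. Since $-\ln\tilde P(X\mid X',Y)\ge0$, restricting its expectation to $\mathcal A$ gives
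$$H_{\tilde P}(X\mid X',Y)\ge\tilde P(\mathcal A)\ln Q'-\ln\frac1p-\frac1p\mathsf E_P[\mathbf 1_{\mathcal A}\ln^+\Theta]-\mathsf E_{\tilde P}\ln^+\frac1\Xi .$$
Because $\ln^+x\le x$, the last expectation is at most 1. For the same reason,
$$\mathsf E_P[\mathbf 1_{\mathcal A}\ln^+\Theta]\le\Delta+\mathsf E_P\ln^+(1/\Theta)\le\Delta+1.$$
The claim follows from $1+\ln(1/p)\le1/p$. ∎
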